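\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{\LARGE\bf Distributed Optimization under Noisy Information Sharing: Sharp Stepsize Conditions, Optimal Rates, and Time-Varying Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Networked agents that minimize a sum of convex functions often receive only noisy copies of each other's messages. Wang and Ba\c{s}ar showed that gradient tracking with a decaying coupling factor tolerates such noise on a fixed directed graph, provided that the stepsize decays sufficiently faster than the coupling. They left time-varying graphs open. This paper proves that their algorithm drives all agents almost surely to one common minimizer with no separation of time scales, no bounded level sets, and no eigenvector information. When the ratio of a vanishing stepsize to the coupling is monotone, we obtain necessary and sufficient conditions for convergence on all problems and fixed networks. We then give an algorithm that converges almost surely on time-varying unbalanced directed graphs, with persistent noise on every message. After $K$ communication rounds, suitably tuned versions of both algorithms have error $O(1/K)$ under quadratic growth and $O(1/\sqrt K)$ for general convex objectives, with bounded average transmit power. Both orders are optimal among linear algorithms with bounded average power, even when gradients are exact. All convergence guarantees allow stochastic gradients.
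\end{abstract}

\section{Introduction}

We study $m$ agents that must agree on a minimizer of a cost of which each knows only one summand. Problems of this kind arise in sensor fusion, multi-agent control, and the training of models on dispersed data, and take the form
\begin{equation}\label{eq:problem}
\min_{\theta\in\R^d}F(\theta)\triangleq\frac1m\sum_{i=1}^m f_i(\theta),
\end{equation}
where the convex function $f_i$ is known to agent $i$ alone.

On unbalanced directed graphs, a standard tool for \eqref{eq:problem} is gradient tracking in its Push-Pull form \cite{xin,pushpull}, which also works on time-varying graphs when messages are exact \cite{nnn}. Channel noise and randomized quantization make messages inexact. Consensus-type methods can be protected by multiplying the coupling weights by a decaying factor $\gamma_k$ \cite{kar,sri}, but in gradient tracking the past noise stays in the gradient estimate. Pu \cite{pu} removed this accumulation by tracking the cumulative gradient. Wang and Ba\c{s}ar \cite{wb} combined the two ideas. Their main theorem assumes a fixed graph and a stepsize $\lambda_k$ with
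\begin{equation}\label{eq:old}
\sum_k\gamma_k=\sum_k\lambda_k=\infty,\qquad \sum_k\gamma_k^2<\infty,\qquad \frac{\lambda_k}{\gamma_k}\to0,\qquad \sum_k\frac{\lambda_k^2}{\gamma_k}<\infty .
\end{equation}
It gives almost sure consensus and, if $F$ has bounded level sets, convergence of the function values to the optimum. The agents must know a left eigenvector of the coupling matrix or estimate it over noise-free links.

Several later papers strengthen this result. Zhao, Song, and Liu \cite{vra} add a variance-reduced aggregation step. For the resulting algorithm on fixed directed graphs, they prove convergence of the iterates without eigenvectors or bounded level sets, still under \eqref{eq:old}, and the rate $O(k^{-1+\epsilon})$ for strongly convex objectives. Zhao and Liu \cite{vradgt} reach $O(1/k)$ with a single time scale, for strongly convex objectives on fixed undirected graphs. A single time scale was used earlier in the primal-dual method of \cite{lei}, for random graphs that are undirected in the mean. Wang, Wang, and Cao \cite{wwc} allow noise in the eigenvector estimator and obtain a rate close to $O(k^{-1/3})$ using only a fixed row-stochastic matrix. For time-varying graphs, \cite{rtm,rgtm} prove almost sure convergence and the strongly convex rate $O(k^{-1/2})$ when all weight matrices share a stationary distribution. We know of no result giving exact convergence under persistent additive noise on general time-varying unbalanced graphs, or giving the rate $O(1/k)$ on a general fixed directed graph.

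This paper contributes the following: 1) For the algorithm of \cite{wb}, with the eigenvector replaced by any positive vector, we prove almost sure convergence of the iterates to a common minimizer. In place of the last two conditions in \eqref{eq:old}, it suffices that $\lambda_k/\gamma_k$ is eventually small and that either it has bounded variation or $\sum_k\lambda_k^3/\gamma_k^2<\infty$ (Theorem~\ref{th:fixed}); 2) We answer the question on time-varying topologies raised in the conclusions of \cite{wb}, with an algorithm that stores three vectors per agent and needs no noise-free link (Theorem~\ref{th:tv}); 3) For both algorithms we prove the rates $O(1/K)$ and $O(1/\sqrt K)$ with bounded average transmit power (Theorem~\ref{th:rates}); 4) We show that the stepsize conditions are sharp (Theorem~\ref{th:iff} and Proposition~\ref{pr:cube}), and that no linear algorithm with bounded average power has better rates (Theorem~\ref{th:lower}).

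Sec.~\ref{se:form} states the model and Sec.~\ref{se:alg} the algorithms. Sec.~\ref{se:conv} proves a generic convergence theorem and applies it to fixed graphs. Sec.~\ref{se:tv} treats time-varying graphs, Sec.~\ref{se:rates} derives the rates, and Sec.~\ref{se:sharp} proves the converse results. Sec.~\ref{se:concl} concludes.

{\bf Notations:} Vectors in $\R^d$ are rows, and other vectors are columns. A bold letter such as $\bx\in\R^{m\times d}$ stacks the agents' vectors $x_1,\dots,x_m$, and $\diam(\bx)=\max_{i,j}\|x_i-x_j\|$. The norm $\|\cdot\|$ is the Euclidean or Frobenius norm, $\one$ is the all-ones vector, and $e_i$ is the $i$th unit vector. The letter $c$ denotes a constant that does not depend on time and may change between occurrences. We abbreviate \emph{almost surely} by \emph{a.s.}

\section{Problem Formulation and Preliminaries}\label{se:form}

\begin{assumption}\label{as:f}
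Each $f_i$ is convex with an $L$-Lipschitz gradient. The set $\Theta^*$ of minimizers of $F$ is nonempty.
\end{assumption}

We write $F^*=\min F$. In round $k$, the agents communicate with weights given by two deterministic matrices $R^k,C^k\in\R^{m\times m}$.

\begin{assumption}\label{as:net}
The matrices $R^k,C^k$ have nonnegative off-diagonal entries and diagonal entries in $[-1,0]$, and $R^k\one=0$, $\one^TC^k=0$. There are an integer $B\ge1$, a number $\delta\in(0,1]$, and an agent $i_0$ with the following property. For every $k$, and for both $Q=\sum_{l=k}^{k+B-1}R^l$ and $Q=\sum_{l=k}^{k+B-1}(C^l)^T$, every agent can be reached from $i_0$ along edges $j\to i$ with $Q_{ij}\ge\delta$.
\end{assumption}

The bound on the diagonal is a normalization. Assumption~\ref{as:net} holds for every uniformly jointly strongly connected sequence of graphs whose positive weights are bounded away from zero. For constant matrices it is the common-root condition of \cite{pushpull,vra}, which is weaker than the condition in \cite{wb}.

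A message sent from $j$ to $i$ in round $k$ arrives with an additive error, denoted by $\zeta_{ij}^k$ on the $R$-graph and by $\xi_{ij}^k$ on the $C$-graph. In each round, agent $i$ may also evaluate its gradient at one point, with an additive error $\chi_i^k$.

\begin{assumption}\label{as:noise}
There is a filtration $\{\F^k\}$ such that the initial states are $\F^0$-measurable and square integrable. Each of $\zeta_{ij}^k,\xi_{ij}^k,\chi_i^k$ is $\F^{k+1}$-measurable and, given $\F^k$, has mean zero and second moment at most a deterministic number $\sigma_k^2$.
\end{assumption}

Errors within a round may be correlated, so the broadcast noise of \cite{wb} is included. We say that an algorithm \emph{converges exactly} if, a.s., the iterates of all agents converge to one and the same (random) point of $\Theta^*$. Some rates will use the quadratic growth condition
\begin{equation}\label{eq:qg}
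F(\theta)-F^*\ge\tfrac\mu2\dist(\theta,\Theta^*)^2\quad\text{for all }\theta,\qquad 0<\mu\le L,
\end{equation}
which holds in particular if $F$ is $\mu$-strongly convex.

Fix $\theta^*\in\Theta^*$ and put $g_i^*=\nabla f_i(\theta^*)$, so that $\one^T\bg^*=0$. Our analysis works with the centered gradients
\[
h_i^k=\nabla f_i(x_i^k)-g_i^* .
\]

\begin{lemma}\label{le:convex}
Let Assumption~\ref{as:f} hold. For $\bx\in\R^{m\times d}$ and $z\in\R^d$, put $h_i=\nabla f_i(x_i)-g_i^*$, $\Phi=F(z)-F^*$, and $\Delta=\|\bx-\one z\|^2$. Then, for all $\theta\in\Theta^*$, $\Gamma\ge1$, and $w_i\in[1/\Gamma,\Gamma]$,
\[
\sum_iw_i\langle h_i,z-\theta\rangle\ge\frac m\Gamma\Phi-\frac{\Gamma L}2\Delta,\qquad
\|\bh\|^2\le4mL\Phi+2L^2\Delta,\qquad F(x_i)-F^*\le2\Phi+L\Delta .
\]
\end{lemma}
\begin{proof}
The functions $\varphi_i(y)=f_i(y)-f_i(\theta^*)-\langle g_i^*,y-\theta^*\rangle$ are convex and nonnegative, and their average is $F-F^*$. Hence each vanishes on $\Theta^*$. Also $\nabla\varphi_i(x_i)=h_i$. Convexity and smoothness give
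\[
0=\varphi_i(\theta)\ge\varphi_i(x_i)+\langle h_i,\theta-x_i\rangle,\qquad
\varphi_i(z)\le\varphi_i(x_i)+\langle h_i,z-x_i\rangle+\tfrac L2\|z-x_i\|^2 .
\]
Thus $\langle h_i,z-\theta\rangle\ge\varphi_i(z)-\frac L2\|z-x_i\|^2$, which yields the first claim. A nonnegative function $\varphi$ with an $L$-Lipschitz gradient satisfies $\|\nabla\varphi\|^2\le2L\varphi$. The second claim therefore follows from $\|h_i\|\le\|\nabla\varphi_i(z)\|+L\|x_i-z\|$, and the third from $F(x_i)\le F(z)+\frac1{2L}\|\nabla F(z)\|^2+L\|x_i-z\|^2$.
\end{proof}

\begin{lemma}[Robbins and Siegmund \cite{rs}]\label{le:rs}
Let $V_k,U_k\ge0$ be adapted, and let $a_k,b_k\ge0$ be deterministic and summable. If $\E[V_{k+1}|\F^k]\le(1+a_k)V_k-U_k+b_k$ for all $k$, then a.s.\ $V_k$ has a finite limit and $\sum_kU_k<\infty$.
\end{lemma}

\section{The Proposed Approach}\label{se:alg}

For constant matrices $R,C$ we keep the recursion of \cite{wb}, with an arbitrary positive diagonal matrix $D$.

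\medskip\noindent\rule{\linewidth}{0.5pt}\\
\textbf{Algorithm 1: Cumulative gradient tracking on a fixed graph}\\[-1ex]
\rule{\linewidth}{0.5pt}

\noindent Parameters: stepsizes $\lambda_k\ge0$, coupling factors $\gamma_k>0$, and scalings $D_{ii}>0$.

\noindent In round $k=0,1,\dots$, agent $i$ sends $s_i^k$ and $x_i^k$ and computes
\begin{align*}
s_i^{k+1}&=s_i^k+\gamma_k\Big[C_{ii}s_i^k+\sum_{j\ne i}C_{ij}(s_j^k+\xi_{ij}^k)\Big]+\lambda_k\big(\nabla f_i(x_i^k)+\chi_i^k\big),\\
x_i^{k+1}&=x_i^k+\gamma_k\Big[R_{ii}x_i^k+\sum_{j\ne i}R_{ij}(x_j^k+\zeta_{ij}^k)\Big]-D_{ii}(s_i^{k+1}-s_i^k).
\end{align*}
\rule{\linewidth}{0.5pt}\medskip

In \cite{wb}, the numbers $1/D_{ii}$ are the entries of a left null vector of $R$. We will see that $D=I$ works as well. The condition $\sum_k\lambda_k^2/\gamma_k<\infty$ arises there because the input $\lambda_k\bg^*$ is bounded as a disturbance. When $\lambda_k/\gamma_k$ is constant, however, a constant offset in $\bs$ cancels this input exactly. We measure the state from that offset, as is customary for noise-free exact methods such as EXTRA \cite{extra}, and control the motion of the offset when the ratio varies.

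\begin{remark}
Algorithm 1 can fail on switching graphs, even without noise. Take $m=2$, $d=1$, $f_i\equiv0$, $D=I$, $\one^T\bs^0=1$, $\gamma_k\le1/2$, and $\sum_k\gamma_k=\infty$. Let $C^k$ alternate between two irreducible matrices with different normalized right null vectors, on blocks of rounds over which $\sum\gamma_k\in[T,T+1]$. For large $T$, the vector $\bs^k$ travels back and forth between small neighborhoods of the two null vectors. But $\bx^k+\bs^k$ has increments $\gamma_kR\bx^k$. If $\bx^k$ converged to a consensus, the change in $\bs^k$ over a block would therefore tend to zero.
\end{remark}

For time-varying graphs we restart the gradient variable in every epoch. Below, $n$ counts epochs and $k$ is always the current communication round.

\medskip\noindent\rule{\linewidth}{0.5pt}\\
\textbf{Algorithm 2: Restarted Push-Pull on time-varying graphs}\\[-1ex]
\rule{\linewidth}{0.5pt}

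\noindent Parameters: stepsizes $\lambda_n\ge0$ and integers $N_n\ge3$. Put $J_n=\lceil\ln^2N_n\rceil$ and $M_{n,\ell}=\lceil N_n/\ell^2\rceil$.

\noindent In epoch $n=0,1,\dots$, agent $i$ does the following.
\begin{enumerate}
\item[a)] \emph{Pull.} Set $\hat x_i=x_i^n$. In each of the next $N_n$ rounds, evaluate the noisy gradient at $x_i^n$, send $\hat x_i$, and update
\[
\hat x_i\leftarrow\hat x_i+\frac1{N_n}\Big[R^k_{ii}\hat x_i+\sum_{j\ne i}R^k_{ij}(\hat x_j+\zeta_{ij}^k)\Big].
\]
\item[b)] \emph{Push.} Set $y_i$ to the average of these $N_n$ gradients. Then run stages $\ell=1,\dots,J_n$. In each of the $M_{n,\ell}$ rounds of stage $\ell$, send $\ell^2y_i$ and update
\[
y_i\leftarrow y_i+\frac1{M_{n,\ell}}\Big[C^k_{ii}y_i+\frac1{\ell^2}\sum_{j\ne i}C^k_{ij}(\ell^2y_j+\xi_{ij}^k)\Big].
\]
\item[c)] Set $x_i^{n+1}=\hat x_i-\lambda_ny_i$.
\end{enumerate}
\rule{\linewidth}{0.5pt}\medskip

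Since $J_n\le N_n$ and $\sum_\ell\ell^{-2}<2$, epoch $n$ lasts between $2N_n$ and $4N_n$ rounds.

\begin{remark}
Several mixing rounds per gradient step are used in \cite{jxm,near}, and transmissions are scaled against channel noise in \cite{saha}. The point of Algorithm 2 is the schedule inside an epoch. Removing the bias caused by $\bg^*$ takes a growing number of stages, and equal stages would cost logarithmic factors in the rate. We make later stages shorter and amplify their messages. The whole epoch then takes $O(N_n)$ rounds and has noise variance $O(1/N_n)$. The amplification is affordable because the part of $\by$ due to $\bg^*$ shrinks geometrically from stage to stage.
\end{remark}

\section{Convergence Analysis}\label{se:conv}

We first prove a generic result that serves both algorithms. In it, $z^k$ is a reference point and $E_k$ measures disagreement.

\begin{theorem}\label{th:generic}
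Let Assumption~\ref{as:f} hold, let $\Gamma\ge1$, and put $\eta_*=1/(8m\Gamma^3L)$. Let $\gamma_k\in(0,1]$ and $0\le\lambda_k\le\eta_*\gamma_k$. Suppose that adapted square-integrable $\bx^k,z^k$ and adapted integrable $E_k\ge0$ satisfy
\begin{align}
\|\bx^k-\one z^k\|^2&\le\Gamma(E_k+\epsilon_k^2),\label{eq:H1}\\
z^{k+1}&=z^k-\lambda_k\sum_iw_i^kh_i^k+r^k+\omega^k,\label{eq:H2}\\
\E[E_{k+1}|\F^k]&\le\Big(1-\frac{\gamma_k}\Gamma\Big)E_k+\Gamma\frac{\lambda_k^2}{\gamma_k}\|\bh^k\|^2+\nu_k .\label{eq:H3}
\end{align}
Here $\gamma_k,\lambda_k,\epsilon_k,\nu_k,r^k$ and $w_i^k\in[1/\Gamma,\Gamma]$ are deterministic, $\E[\omega^k|\F^k]=0$, and $\E[\|\omega^k\|^2|\F^k]\le\nu_k$. Put
\[
\rho_k=\|r^k\|,\qquad b_k=(1+\rho_k)(\rho_k+2\Gamma^2L\lambda_k\epsilon_k^2)+2\nu_k .
\]
\begin{itemize}
\item[(a)] If $\sum_kb_k<\infty$, $\sum_k\lambda_k=\infty$, and $\epsilon_k\to0$, then a.s.\ all $x_i^k$ converge to a common point of $\Theta^*$.
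\item[(b)] For every $N$ and $i$,
\[
\max_{k\le N}\E\big[\|z^k\|^2+E_k\big]+\sum_{k<N}\lambda_k\E\big[F(x_i^k)-F^*+\|\bh^k\|^2\big]\le c,
\]
where $c$ depends only on $m,\Gamma,L$ and on upper bounds for $\|\theta^*\|$, $\E[\|z^0\|^2+E_0]$, and $\sum_{k<N}b_k$.
\item[(c)] Under \eqref{eq:qg}, the quantity $W_k=\dist(z^k,\Theta^*)^2+E_k$ satisfies
\[
\E[W_{k+1}|\F^k]\le\Big(1+\rho_k-\frac{\mu\lambda_k}{4\Gamma}\Big)W_k+b_k .
\]
\end{itemize}
\end{theorem}
\begin{proof}
Let $\theta\in\Theta^*$. Put $V_k(\theta)=\|z^k-\theta\|^2+E_k$, $\Phi_k=F(z^k)-F^*$, $\Delta_k=\|\bx^k-\one z^k\|^2$, and $a=z^k-\theta-\lambda_k\sum_iw_i^kh_i^k$. By \eqref{eq:H2} and $2\|a\|\le1+\|a\|^2$,
\[
\E[\|z^{k+1}-\theta\|^2|\F^k]\le(1+\rho_k)\|a\|^2+\rho_k+\rho_k^2+\nu_k .
\]
By Lemma~\ref{le:convex},
\[
\|a\|^2\le\|z^k-\theta\|^2-\frac{2m}\Gamma\lambda_k\Phi_k+\Gamma L\lambda_k\Delta_k+m\Gamma^2\lambda_k^2\|\bh^k\|^2 .
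\]
The coefficients of $\|\bh^k\|^2$ here and in \eqref{eq:H3} add up to at most $2m\Gamma^2\eta_*\lambda_k=\lambda_k/(4\Gamma L)$. By Lemma~\ref{le:convex}, these two terms together are at most $\frac m\Gamma\lambda_k\Phi_k+\frac L{2\Gamma}\lambda_k\Delta_k$. By \eqref{eq:H1}, the terms in $\Delta_k$ then total at most
\[
2\Gamma L\lambda_k\Delta_k\le\frac{\gamma_k}{2\Gamma}E_k+2\Gamma^2L\lambda_k\epsilon_k^2 .
\]
We multiply the first two terms on the right of \eqref{eq:H3}, which are nonnegative, by $1+\rho_k$ and add. This gives
\begin{equation}\label{eq:key}
\E[V_{k+1}(\theta)|\F^k]\le(1+\rho_k)V_k(\theta)-\frac1{2\Gamma}(\lambda_k\Phi_k+\gamma_kE_k)+b_k .
\end{equation}

(a) We use the standard quasi-Fej\'er argument (see, e.g., \cite{cp}). Note that $\rho_k\le b_k$. Apply Lemma~\ref{le:rs} to \eqref{eq:key} for each $\theta$ in a countable dense subset of $\Theta^*$. Since $\sqrt{V_k(\theta)}$ is $1$-Lipschitz in $\theta$, there is an event of probability one on which $V_k(\theta)$ converges for all $\theta\in\Theta^*$ and $\sum_k\lambda_k(\Phi_k+E_k)<\infty$. On this event $z^k$ is bounded and $\liminf_k(\Phi_k+E_k)=0$. So, along a subsequence, $E_k\to0$ and $z^k$ tends to some $\hat\theta\in\Theta^*$. The convergent sequence $V_k(\hat\theta)$ must then tend to zero, and \eqref{eq:H1} gives $x_i^k\to\hat\theta$ for all $i$.

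(b) Taking expectations in \eqref{eq:key} and iterating, we get, for every $N'\le N$,
\[
\E V_{N'}(\theta^*)+\frac1{2\Gamma}\sum_{k<N'}\E[\lambda_k\Phi_k+\gamma_kE_k]\le e^{\sum_{k<N}b_k}\Big(\E V_0(\theta^*)+\sum_{k<N}b_k\Big).
\]
The claim follows from \eqref{eq:H1} and the last two inequalities of Lemma~\ref{le:convex}.

(c) The derivation of \eqref{eq:key} remains valid for an $\F^k$-measurable $\theta$. Let $\theta$ be the projection of $z^k$ onto $\Theta^*$. Then $V_k(\theta)=W_k$ and $V_{k+1}(\theta)\ge W_{k+1}$. Now use \eqref{eq:qg} and $\gamma_k\ge\lambda_k/\eta_*\ge\mu\lambda_k/2$.
\end{proof}

We can now state the main result for fixed graphs.

\begin{theorem}\label{th:fixed}
Let Assumptions~\ref{as:f}--\ref{as:noise} hold with constant matrices $R,C$, and put $\eta_k=\lambda_k/\gamma_k$. There is an $\eta_*>0$, depending only on $R,C,D,L$, with the following property. Suppose that $\gamma_k\le1/2$ and $\eta_k\le\eta_*$ for all large $k$, that
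\[
\sum_k\lambda_k=\infty,\qquad\sum_k\gamma_k^2\sigma_k^2<\infty,
\]
and that
\[
\text{either}\quad\text{(i)}\ \sum_k|\eta_{k+1}-\eta_k|<\infty\qquad\text{or}\quad\text{(ii)}\ \sum_k\gamma_k\eta_k^3<\infty .
\]
Then Algorithm 1 converges exactly.
\end{theorem}
\begin{proof}
Gradients grow at most linearly, so all iterates are square integrable. After shifting the time origin, we may assume that the bounds on $\gamma_k$ and $\eta_k$ hold for all $k$. Steps I--III verify \eqref{eq:H1}--\eqref{eq:H3}, and Step IV checks summability. Throughout, ``noise'' denotes a term that, given $\F^k$, has mean zero and second moment at most $c\gamma_k^2\sigma_k^2$.

\emph{Step I: The disagreement dynamics.}
The matrices $I+R/2$ and $I+C^T/2$ are row-stochastic with positive diagonals, and column $i_0$ of their $m$th powers is positive. Hence
\[
(I+R/2)^j\to\one u^T,\qquad(I+C/2)^j\to v\one^T,
\]
where $u,v$ are probability vectors with $u^TR=0$, $Cv=0$, and $u_{i_0},v_{i_0}>0$. In particular $w\triangleq u^TDv>0$.

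Put $\Pi_u=I-\one u^T$, $\Pi_v=I-v\one^T$, and $\be^k=(\Pi_u\bx^k,\Pi_v\bs^k)$. This pair lies in $\mathcal X=\{(\bx,\bs):u^T\bx=0,\ \one^T\bs=0\}$, and Algorithm 1 gives
\[
\be^{k+1}=(I+\gamma_kA)\be^k+\lambda_kG(\bh^k+\bg^*)+\text{noise},\qquad
A=\begin{bmatrix}R&-\Pi_uDC\\0&C\end{bmatrix},\quad G=\begin{bmatrix}-\Pi_uD\\ \Pi_v\end{bmatrix}.
\]
On $\mathcal X$, the block triangular map $I+A/2$ has spectral radius less than one. It is therefore a strict contraction in the inner-product norm defined by $\|\be\|_*^2=\sum_{j\ge0}\|(I+A/2)^j\be\|^2$, say with factor at most $1-\alpha/2$, where $\alpha\in(0,1]$. As $I+\gamma A$ is a convex combination of $I$ and $I+A/2$,
\begin{equation}\label{eq:contract}
\|(I+\gamma A)\be\|_*\le(1-\alpha\gamma)\|\be\|_*\qquad(\be\in\mathcal X,\ 0\le\gamma\le1/2).
\end{equation}

\emph{Step II: Removal of $\bg^*$.}
Since $C$ is invertible on $\one^\perp$, there is an $\bs^*$ with $C\bs^*=-\bg^*$ and $\one^T\bs^*=0$. The pair $\be^*=(0,\bs^*)$ satisfies $A\be^*=-G\bg^*$. Let $\tilde\eta_k=\eta_k$ in case (i) and $\tilde\eta_k=0$ in case (ii). Define a deterministic sequence in $\mathcal X$ by $\bd^0=0$ and
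\begin{equation}\label{eq:d}
\bd^{k+1}=(I+\gamma_kA)\bd^k+\gamma_k(\eta_k-\tilde\eta_k)G\bg^*-(\tilde\eta_{k+1}-\tilde\eta_k)\be^* .
\end{equation}
Substitution shows that $\hat\be^k=\be^k-\tilde\eta_k\be^*-\bd^k$ obeys
\[
\hat\be^{k+1}=(I+\gamma_kA)\hat\be^k+\lambda_kG\bh^k+\text{noise}.
\]
Put $E_k=\|\hat\be^k\|_*^2$ and $\epsilon_k=\|\bd^k\|_*$. By \eqref{eq:contract} and convexity of the square,
\[
\E[E_{k+1}|\F^k]\le(1-\alpha\gamma_k)E_k+\frac{\lambda_k^2}{\alpha\gamma_k}\|G\bh^k\|_*^2+c\gamma_k^2\sigma_k^2 ,
\]
which has the form \eqref{eq:H3}.

\emph{Step III: The reference point.}
Define
\begin{equation}\label{eq:z}
z^k=u^T\bx^k+u^TD(\Pi_v\bs^k-\tilde\eta_k\bs^*)=u^T(\bx^k+D\bs^k)-w\one^T\bs^k-\tilde\eta_ku^TD\bs^* .
\end{equation}
The increment of $u^T(\bx^k+D\bs^k)$ is pure noise, and that of $\one^T\bs^k$ is $\lambda_k\one^T\bh^k$ plus noise. Hence \eqref{eq:H2} holds with $w_i^k=w$ and $r^k=-(\tilde\eta_{k+1}-\tilde\eta_k)u^TD\bs^*$. Moreover, $\bx^k-\one z^k$ is the image of $\hat\be^k+\bd^k$ under the fixed linear map $(\bx,\bs)\mapsto\bx-\one u^TD\bs$, which gives \eqref{eq:H1}. So \eqref{eq:H1}--\eqref{eq:H3} hold with $\nu_k=c\gamma_k^2\sigma_k^2$ and with a constant $\Gamma$ that depends only on $R,C,D$. We take the corresponding $\eta_*$ from Theorem~\ref{th:generic}.

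\emph{Step IV: Summability.}
In both cases $\rho_k$ and $\nu_k$ are summable, and $\sum_k\gamma_k=\infty$. It remains to show that $\epsilon_k\to0$ and $\sum_k\lambda_k\epsilon_k^2<\infty$.

In case (i), \eqref{eq:d} gives $\epsilon_{k+1}\le(1-\alpha\gamma_k)\epsilon_k+c|\eta_{k+1}-\eta_k|$. By Lemma~\ref{le:rs}, $\epsilon_k$ converges and $\sum_k\gamma_k\epsilon_k<\infty$. Both claims follow.

In case (ii), \eqref{eq:d} gives $\epsilon_{k+1}\le(1-\alpha\gamma_k)\epsilon_k+\alpha\gamma_k\cdot c\eta_k$. By convexity of the cube on $[0,\infty)$,
\[
\epsilon_{k+1}^3\le(1-\alpha\gamma_k)\epsilon_k^3+c\gamma_k\eta_k^3 .
\]
By Lemma~\ref{le:rs}, $\sum_k\gamma_k\epsilon_k^3<\infty$ and $\epsilon_k\to0$. Finally, $\lambda_k\epsilon_k^2\le\gamma_k(\eta_k^3+\epsilon_k^3)$.

Theorem~\ref{th:generic}(a) completes the proof.
\end{proof}

\begin{remark}
The conditions \eqref{eq:old} imply (ii). Theorem~\ref{th:fixed} thus contains the guarantees of \cite{wb} for Algorithm 1, with exact or stochastic gradients, and strengthens them to convergence of the iterates. Since $D=I$ is allowed, no eigenvector estimator is needed. Case (i) includes a constant ratio $\lambda_k/\gamma_k$.
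\end{remark}

\section{Extension to Time-Varying Directed Graphs}\label{se:tv}

We first show that $M$ rounds with gain $1/M$ mix by a fixed amount.

\begin{lemma}\label{le:mix}
Let Assumption~\ref{as:net} hold, and put $M_*=4Bm2^{m^2}$ and $\kappa=\frac14(\delta/M_*)^m$. For all $k$ and $M\ge M_*$, every entry in column $i_0$ of the row-stochastic matrix
\[
(I+R^{k+M-1}/M)\cdots(I+R^k/M)
\]
is at least $\kappa$. So is every entry in row $i_0$ of the corresponding column-stochastic product formed from the matrices $C^l$.
\end{lemma}
\begin{proof}
The $M$ rounds contain at least $M/(2B)$ disjoint windows of $B$ rounds. Each window defines a graph as in Assumption~\ref{as:net}, and there are at most $2^{m^2}$ graphs. So one graph occurs in at least $2mM/M_*$ windows. Divide these into $m$ successive groups of at least $M/M_*$ windows each.

Given $i$, choose a path from $i_0$ to $i$ in this graph with fewer than $m$ edges. The $(i,i_0)$ entry of the product is a sum of nonnegative weights of walks. Keep only the walks that cross the $p$th edge of the path in some round of the $p$th group, for each $p$, and otherwise stay in place. The stays contribute a factor of at least $(1-1/M)^M\ge1/4$. The weights of the $p$th edge, summed over the rounds of its group, total at least $\delta/M_*$. This proves the first claim. The second follows by transposing and reversing the order of the rounds.
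\end{proof}

\begin{theorem}\label{th:tv}
Let Assumptions~\ref{as:f}--\ref{as:noise} hold with $\sigma_k\le\sigma$. There is an $\eta_*>0$, depending only on $m,B,\delta,L$, such that Algorithm 2 converges exactly whenever
\[
\lambda_n\le\eta_*\ \text{for all large }n,\qquad\sum_n\lambda_n=\infty,\qquad\sum_n1/N_n<\infty .
\]
\end{theorem}
\begin{proof}
Since $N_n\to\infty$, we may discard finitely many epochs and assume that $\lambda_n\le\eta_*$ and $N_n/J_n^2\ge M_*$ for all $n$. Lemma~\ref{le:mix} then applies to every pull phase and every stage. We use Theorem~\ref{th:generic} with time index $n$, with $\gamma_n=1$, and with the $\sigma$-fields at the beginnings of the epochs.

\emph{Step I: One epoch.}
Let $A_n$ be the product of the row-stochastic matrices of the pull phase, and $P_n$ the product of the column-stochastic matrices of the push phase. Both are deterministic, and
\begin{equation}\label{eq:epoch}
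\bx^{n+1}=A_n\bx^n-\lambda_nP_n(\bh^n+\bg^*)+\Omega^n,
\end{equation}
where $\Omega^n$ collects the noise. Each error is propagated by a deterministic stochastic matrix, whose operator norm is at most $\sqrt m$. Errors from different rounds are conditionally orthogonal. Hence, at any time in the epoch, the noise parts of $\hat\bx$ and $\by$ have conditional mean zero and conditional second moment at most
\begin{equation}\label{eq:var}
c\sigma^2\Big(\frac1{N_n}+\sum_{\ell=1}^{J_n}\frac1{\ell^4M_{n,\ell}}\Big)\le\frac{c\sigma^2}{N_n}\Big(1+\sum_{\ell\ge1}\frac1{\ell^2}\Big)\le\frac c{N_n}.
\end{equation}
The same holds for $\Omega^n$.

\emph{Step II: The bias.}
By Lemma~\ref{le:mix}, the matrix of each stage has the form $\kappa e_{i_0}\one^T+(1-\kappa)P'$ with $P'$ column-stochastic. It maps zero-sum vectors to zero-sum vectors and multiplies their $\ell_1$-norms by at most $1-\kappa$. Since $\one^T\bg^*=0$ and $J_n\ge\ln^2N_n$,
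\begin{equation}\label{eq:bias}
\|P_n\bg^*\|\le c(1-\kappa)^{J_n}\le c/N_n .
\end{equation}
The form of the last stage also shows that every entry in row $i_0$ of $P_n$ is at least $\kappa$.

\emph{Step III: The reference point.}
Similarly, $A_n=\kappa\one e_{i_0}^T+(1-\kappa)A'$ with $A'$ row-stochastic, so $\diam(A_n\bx)\le(1-\kappa)\diam(\bx)$. It follows that $A_l\cdots A_n\to\one\phi_n^T$ as $l\to\infty$, for a probability vector $\phi_n$. These vectors form the absolute probability sequence familiar from the noise-free theory \cite{nnn}. They satisfy $\phi_n^T=\phi_{n+1}^TA_n$, and hence $(\phi_n)_{i_0}\ge\kappa$.

Put $z^n=\phi_n^T\bx^n$. Multiplying \eqref{eq:epoch} by $\phi_{n+1}^T$ gives \eqref{eq:H2} with
\[
w_i^n=(\phi_{n+1}^TP_n)_i\in[\kappa^2,1],\qquad r^n=-\lambda_n\phi_{n+1}^TP_n\bg^*,\qquad\omega^n=\phi_{n+1}^T\Omega^n .
\]

\emph{Step IV: The disagreement.}
Put $E_n=\diam(\bx^n)^2$. Then $\|\bx^n-\one z^n\|^2\le mE_n$. By \eqref{eq:epoch} and convexity of the square,
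\[
E_{n+1}\le(1-\kappa)E_n+\frac{12}\kappa\big(m\lambda_n^2\|\bh^n\|^2+\lambda_n^2\|P_n\bg^*\|^2+\|\Omega^n\|^2\big).
\]
Thus \eqref{eq:H1}--\eqref{eq:H3} hold with $\Gamma=12m/\kappa^2$ and $\epsilon_n=0$. By \eqref{eq:var} and \eqref{eq:bias}, $b_n\le c/N_n$. Theorem~\ref{th:generic}(a) completes the proof.
\end{proof}

\begin{remark}
The choice $\lambda_n=1/\ln(n+3)$, $N_n=(n+2)^2$ satisfies Theorem~\ref{th:tv} without any knowledge of $m$, $B$, $\delta$, $L$, or $\sigma$.
\end{remark}

\section{Convergence Rates}\label{se:rates}

Additive noise can be made negligible by amplifying all messages without limit, so a rate should come with a bound on the signal. We call the sum of the squared norms of all transmitted vectors the \emph{energy}. Expected energy $O(K)$ in $K$ rounds means bounded average power. All rates below count communication rounds, not epochs.

\begin{theorem}\label{th:rates}
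Let Assumptions~\ref{as:f}--\ref{as:noise} hold with $\sigma_k\le\sigma$. Consider Algorithm 1 on a fixed graph, with $\lambda_k=\eta_*\gamma_k$, or Algorithm 2 on time-varying graphs, with $\lambda_n=\eta_*$. Let $\Gamma$ and $\eta_*$ be the constants in the proof of Theorem~\ref{th:fixed} or Theorem~\ref{th:tv}, respectively.
\begin{itemize}
\item[(a)] Suppose that \eqref{eq:qg} holds, and put $\beta=\mu\eta_*/(4\Gamma)$. Take $\gamma_k=2/(\beta k+4)$ in Algorithm 1 and $N_n=\lceil3(1+\beta/2)^n\rceil$ in Algorithm 2. Then the algorithm converges exactly, and the latest iterate $x_i(K)$ of agent $i$ after $K$ rounds satisfies
\[
\E\dist(x_i(K),\Theta^*)^2=O(1/K),\qquad\dist(x_i(K),\Theta^*)^2=O(\ln^2K/K)\quad\text{a.s.}
\]
\item[(b)] Let $K$ be sufficiently large. Run Algorithm 1 for $N=K$ rounds with $\gamma_k=1/(2\sqrt K)$, or Algorithm 2 for $N=\lfloor\sqrt K/2\rfloor$ epochs with $N_n=N$. This takes at most $K$ rounds, and
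\[
\E F\Big(\frac1N\sum_{n<N}x_i^n\Big)-F^*=O(1/\sqrt K).
\]
\end{itemize}
In all cases, the expected energy used in the first $K$ rounds is $O(K)$. The constants in (b), including the one for the energy, depend only on the network constants, $D$, $d$, $L$, $\sigma$, and upper bounds for $\|\theta^*\|$, $\|\bg^*\|$, and the initial second moments.
\end{theorem}
\begin{proof}
\emph{Step I: Rates for Algorithm 1.}
The ratio $\eta_k$ is constant, so $\bd^k=0$, $r^k=0$, and $b_k\le c\gamma_k^2$. In (a), put $t_k=k+4/\beta$. Theorem~\ref{th:generic}(c) gives $\E[W_{k+1}|\F^k]\le(1-2/t_k)W_k+c/t_k^2$, and hence
\[
\E[t_{k+1}W_{k+1}|\F^k]\le(1-1/t_k)\,t_kW_k+c/t_k .
\]
By induction, $t_k\E W_k$ is bounded. By Lemma~\ref{le:rs}, $t_kW_k/\ln^2t_k$ is a.s.\ bounded. Since $\dist(x_i^k,\Theta^*)^2\le cW_k$ by \eqref{eq:H1}, the rates follow. Exact convergence follows from Theorem~\ref{th:fixed}.

In (b), $\sum_{k<K}b_k\le c$ and $\sum_{k<K}\lambda_k=\eta_*\sqrt K/2$. Apply Theorem~\ref{th:generic}(b) and convexity of $F$.

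\emph{Step II: Energy of Algorithm 1.}
In both cases, Theorem~\ref{th:generic}(b) bounds $z^k$ and $\hat\be^k$ in mean square, and hence also $\bx^k$ and $\Pi_v\bs^k$. The martingale $u^T(\bx^k+D\bs^k)$ is bounded in mean square because $\sum\gamma_k^2\le c$. By \eqref{eq:z}, so is $\one^T\bs^k$. Every message therefore has second moment at most $c$.

\emph{Step III: Rates for Algorithm 2.}
In (a), put $q=1+\beta/2$. For large $n$, Theorem~\ref{th:generic}(c) gives $\E W_{n+1}\le(1-\beta/2)\E W_n+cq^{-n}$. Since $q(1-\beta/2)<1$, we get $\E W_n=O(q^{-n})$. Consequently $\sum_{n}q^nW_n/(n+1)^2<\infty$ a.s. If round $K$ lies in epoch $n\geq1$, then $K$ is within constant factors of $q^n$, and the rates follow. Exact convergence follows from Theorem~\ref{th:tv}.

In (b), the run takes at most $4N^2\le K$ rounds, and $N/J_n^2\ge M_*$ for large $K$. Since $\sum_{n<N}b_n\le c$ and $\sum_{n<N}\lambda_n=\eta_*N$, Theorem~\ref{th:generic}(b) and convexity give the claim.

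\emph{Step IV: Energy of Algorithm 2.}
In (a) we may ignore finitely many epochs. By Theorem~\ref{th:generic}(b) and \eqref{eq:var}, the pull messages have bounded second moments. During stage $\ell$, Steps I and II of the proof of Theorem~\ref{th:tv} give
\[
\E\|\by\|^2\le c\big((1-\kappa)^{2\ell}+\E\|\bh^n\|^2+1/N_n\big).
\]
This stage has at most $2N_n/\ell^2$ rounds, and its messages are $\ell^2\by$. Summing over $\ell$ and using $J_n^3\le cN_n$, we find that the expected energy of epoch $n$ is at most
\[
cN_n\big(1+J_n^3\,\E\|\bh^n\|^2\big).
\]
In (a), Lemma~\ref{le:convex} gives $\E\|\bh^n\|^2\le c\,\E W_n\le c/N_n$, so the energy of epoch $n$ is $O(N_n)$. In (b), Theorem~\ref{th:generic}(b) gives $\sum_{n<N}\E\|\bh^n\|^2\le c$, so the total is $O(N^2+N\ln^6N)=O(K)$.
\end{proof}

\section{Sharpness of the Results}\label{se:sharp}

We first determine exactly which parameters with a monotone ratio make Algorithm 1 work on all problems.

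\begin{theorem}\label{th:iff}
Consider Algorithm 1 with $D=I$, exact gradients, and independent standard Gaussian link errors. Let $\gamma_k\in(0,1/2]$ and $0<\lambda_k\to0$, and let $\eta_k=\lambda_k/\gamma_k$ be eventually monotone. The algorithm converges exactly for all initial states and all problems and fixed networks satisfying Assumptions~\ref{as:f} and~\ref{as:net} if and only if
\[
\sum_k\lambda_k=\infty,\qquad\sum_k\gamma_k^2<\infty,\qquad\eta_k\to0 .
\]
\end{theorem}
\begin{proof}
Sufficiency follows from Theorem~\ref{th:fixed}(i). For necessity, take $d=1$ and the directed cycle on five agents, $R=C=S-I$, where $S$ is the cyclic shift. This graph is balanced, so $D=I$ is also the choice made in \cite{wb}.

\emph{Step I: The two series.}
The increment of $\one^T\bx^k$ is $-\lambda_k\sum_if_i'(x_i^k)$ plus an independent centered Gaussian of variance $10\gamma_k^2$. For $f_i\equiv0$, convergence forces $\sum_k\gamma_k^2<\infty$. For $f_i(\theta)=\theta^2/2$, choose $k_0$ such that $\lambda_l<1$ for $l>k_0$. For $k>k_0$, the Gaussian variable $\one^T\bx^k$ has variance at least $10\gamma_{k_0}^2\prod_{l>k_0}(1-\lambda_l)^2$. It can tend to zero only if $\sum_k\lambda_k=\infty$.

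\emph{Step II: Reduction to a noise-free system.}
Suppose now that $\gamma_k\to0$ and $\liminf_k\eta_k>0$. Take $f_1(\theta)=L\theta^2/2$, with $L$ chosen below, and $f_i\equiv0$ for $i>1$. Assume, for a contradiction, that $\bx^k\to0$ a.s.

At any time $k_0\ge1$, the state $(\bx,\bs)$ has an everywhere positive density on $\R^{10}$ and is independent of the later noise. By Fubini's theorem, $\bx^k\to0$ a.s.\ from Lebesgue-almost every state at time $k_0$. Every vector is a difference of two such states. Subtracting two runs with the same noise, we conclude that the noise-free linear recursion has $\bx^k\to0$ from every state at time $k_0$.

In the coordinates $p=x_1$ and $Y=(x_2,\dots,x_5,\bx+\bs)\in\R^9$, this recursion is
\begin{equation}\label{eq:Yp}
Y^{k+1}=Y^k+\gamma_k(ZY^k+bp^k),\qquad p^{k+1}=(1-L\lambda_k)p^k+\gamma_k\Lambda(Y^k,p^k).
\end{equation}
The matrix $Z$, the vector $b$, and the linear form $\Lambda$ depend on neither $k$ nor $L$.

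\emph{Step III: $Z$ is unstable.}
Differentiating $e_1^T(tI-S)^{-1}e_1=t^4/(t^5-1)$ gives
\[
e_1^T(tI-S)^{-2}e_1=\frac{t^3(t^5+4)}{(t^5-1)^2}.
\]
This vanishes at $t=4^{1/5}e^{\mathrm i\pi/5}$. For this $t$, the number $\tau=t-1$ has positive real part, because $4^{1/5}\cos(\pi/5)>1.3\cdot0.8>1$. Put $\bs=(\tau I-C)^{-1}e_1$ and $\bx=-\tau(\tau I-C)^{-2}e_1$. Then
\[
x_1=0,\qquad R\bx=\tau(\bx+\bs),\qquad R\bx-C\bs=\tau\bx+e_1 .
\]
The corresponding vector $Y\neq0$ therefore satisfies $ZY=\tau Y$.

\emph{Step IV: A growing solution.}
Choose $\alpha\in(0,\operatorname{Re}\tau)$ such that $Z-\alpha I$ has no eigenvalue on the imaginary axis. Solving Lyapunov equations separately on its stable and unstable subspaces, and rescaling, gives a symmetric $Q$ that is positive definite on the unstable subspace and satisfies $Z^TQ+QZ\succeq2\alpha Q+2I$. Put $V_k=(Y^k)^TQY^k-|p^k|^2$. When $L\lambda_k\le1$, expanding \eqref{eq:Yp} and applying Young's inequality to the cross terms gives
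\[
V_{k+1}-(1+2\alpha\gamma_k)V_k\ge\gamma_k\big[(1-c\gamma_k)\|Y^k\|^2+(L\eta_k-c)|p^k|^2\big],
\]
with $c$ independent of $L$. Choose $L>c/\liminf_k\eta_k$. Then choose $k_0$ so large that $L\lambda_k\le1$, $c\gamma_k\le1$, and $L\eta_k\ge c$ for all $k\ge k_0$. Put $t_k=\sum_{l=k_0}^{k-1}\gamma_l$.

If $t_k\to\infty$, start from a state with $V_{k_0}>0$. Then $V_k$ grows at least exponentially in $t_k$. But $\bx^k$ is bounded and $\bx^k+\bs^k$ has increments $\gamma_kR\bx^k$, so $V_k=O(1+t_k^2)$. This is a contradiction.

If $\sum_k\gamma_k<\infty$, then by \eqref{eq:Yp} the norm of $(Y,p)$ grows by a factor of at most $1+c\gamma_k$ in round $k$, and $Y$ moves by at most $c\gamma_k\|(Y,p)\|$. For large $k_0$, the solution that starts from the unit vector with $x_2=1$ keeps $x_2^k\ge1/2$. This is again a contradiction.
\end{proof}

\begin{remark}
For $\gamma_k\propto(k+1)^{-a}$ and $\lambda_k\propto(k+1)^{-b}$ with $a,b>0$, the exact range is thus $1/2<a<b\le1$. The further restriction $2b-a>1$ in \cite{wb} is unnecessary. On the boundary $1/2<a=b\le1$, the algorithm converges when the ratio is at most $\eta_*$, and the proof above shows that some such bound is needed.
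\end{remark}

For an irregular ratio, the three conditions of Theorem~\ref{th:iff} do not suffice, and the exponent $3$ in Theorem~\ref{th:fixed}(ii) cannot be increased.

\begin{proposition}\label{pr:cube}
There are a noise-free two-agent problem satisfying Assumptions~\ref{as:f} and~\ref{as:net}, and parameters with $\sum_k\lambda_k=\infty$, $\sum_k\gamma_k^2<\infty$, $\eta_k\to0$, and $\sum_k\gamma_k\eta_k^r<\infty$ for every $r>3$, for which the iterates of Algorithm 1 are unbounded.
\end{proposition}
\begin{proof}
On $\R^2$, let $\psi(\theta)=\|\theta\|$ for $\|\theta\|\ge1$ and $\psi(\theta)=(1+\|\theta\|^2)/2$ otherwise. Let $f_{1,2}(p,q)=\psi(p,q)-p\pm q$. These functions are convex with $1$-Lipschitz gradients, and $\Theta^*=[1,\infty)\times\{0\}$. Take $D=I$ and $R=C=\frac12\one\one^T-I$, and start from $x_1^0=x_2^0=(2,0)$ and $\bs^0=0$. By symmetry, $x_{1,2}^k=(p_k,\pm q_k)$ and the second coordinates of $s_{1,2}^k$ are $\pm a_k$. With $\varrho_k=(p_k^2+q_k^2)^{1/2}$, the recursion is
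\begin{align*}
p_{k+1}&=p_k+\lambda_k(1-p_k/\varrho_k)\ \ge\ p_k+\lambda_kq_k^2/(2\varrho_k^2),\\
a_{k+1}&=(1-\gamma_k)a_k+\lambda_k(1+q_k/\varrho_k),\\
q_{k+1}&=(1-\gamma_k)q_k+\gamma_ka_k-\lambda_k(1+q_k/\varrho_k).
\end{align*}
Take $\gamma_k=1/(k+2)$ and $\varepsilon_n=n^{-1/3}$, and alternate idle and active blocks of rounds. In the $n$th idle block, set $\lambda_k=0$ until $|a_k|+|q_k|\le\varepsilon_n/n$. This takes finitely many rounds because $\sum_k\gamma_k=\infty$. In the $n$th active block, set $\lambda_k=\varepsilon_n\gamma_k$ until the sum of $\gamma_k$ over the block reaches $1$. These parameters have all the stated properties.

The quantity $\max(|a_k|,|q_k|)$ grows by at most $2\lambda_k$ per round, so it is $O(\varepsilon_n)$ on the $n$th active block. On that block, $(a_k,q_k)/\varepsilon_n$ is therefore an Euler scheme for
\[
\dot a=1-a,\qquad\dot q=a-q-1,\qquad a(0)=q(0)=0,
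\]
whose mesh, initial error, and forcing error all tend to zero as $n\to\infty$. The solution has $q(t)=-te^{-t}$. Hence the block contributes $\varepsilon_n^3\big(\int_0^1t^2e^{-2t}dt+o(1)\big)$ to $\sum_k\lambda_kq_k^2$, and this series diverges. If $\varrho_k$ were bounded, the first line of the recursion would give $p_k\to\infty$, a contradiction.
\end{proof}

We finally turn to the rates. Call an algorithm \emph{linear} if every query point, message, and output of an agent is an affine function of the messages and gradients that this agent has obtained so far. The coefficients are deterministic and may depend on $\mu$, $L$, $\sigma$, the network, and the horizon. Algorithms 1 and 2 are linear, and so are the methods of \cite{pu,vra,vradgt} with deterministic initialization. The next bound is related to known limits on linear coding with noisy feedback \cite{cl}.

\begin{theorem}\label{th:lower}
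Let two agents have exact gradients of $f_i(\theta)=\frac\mu2\theta^2+a_i\theta$, $\theta\in\R$. Let the transmitted scalars be corrupted by uncorrelated zero-mean errors of variance $\sigma^2>0$. Suppose that a linear algorithm with finitely many rounds has expected energy at most $\mathcal E$ on each of the instances $(a_1,a_2)=(0,0)$ and $(1,-1)$. Put $\varepsilon=\sigma/\sqrt{\mathcal E}$. Then, on at least one of the instances $(0,0)$ and $(\varepsilon,0)$, the output $\hat\theta$ of agent 2 satisfies
\[
\E|\hat\theta-\theta^*|^2\ge\frac{\sigma^2}{64\mu^2\mathcal E}.
\]
\end{theorem}
\begin{proof}
Let $\omega=(\omega_1,\omega_2)$ list the errors on the messages sent by agents 1 and 2. Every quantity in the algorithm is jointly affine in $(a_1,a_2,\omega)$. On the instance $(a,-a)$, the list of all sent messages is thus $T(\omega)+at$ for a deterministic vector $t=(t_1,t_2)$. The two energy bounds and Minkowski's inequality give $\|t\|\le2\sqrt{\mathcal E}$.

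Now run the instance $(\varepsilon,0)$ with the errors $(\omega_1-\varepsilon t_1,\omega_2+\varepsilon t_2)$. We claim that agent 1 behaves as on the instance $(\varepsilon,-\varepsilon)$ with errors $\omega$, and that agent 2 behaves as on the instance $(0,0)$ with errors $\omega$. Indeed, while this holds, agent 1 sends the entries of $T_1(\omega)+\varepsilon t_1$, so agent 2 receives those of $T_1(\omega)+\omega_1$. Agent 2 sends the entries of $T_2(\omega)$, so agent 1 receives those of $T_2(\omega)+\varepsilon t_2+\omega_2$. The claim follows by induction on the rounds.

Write the output on the instance $(a_1,0)$ as $\hat\theta=\alpha+\beta a_1+\langle l,\omega\rangle$. The claim gives $\beta+\langle l,(-t_1,t_2)\rangle=0$, so $|\beta|\le2\sqrt{\mathcal E}\,\|l\|$. If $|\beta|\ge1/(4\mu)$, the variance $\sigma^2\|l\|^2$ is at least $\sigma^2/(64\mu^2\mathcal E)$. Otherwise, since $\theta^*=-a_1/(2\mu)$, the biases on the two instances differ by at least $\varepsilon/(4\mu)$. One of them then has absolute value at least $\varepsilon/(8\mu)$, which gives the same bound.
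\end{proof}

\begin{remark}
For fixed $\mu$ and $\mathcal E=cK$, Theorem~\ref{th:lower} gives the lower bound $\Omega(1/K)$, matching Theorem~\ref{th:rates}(a). For the convex class, take $\mu=\varepsilon$. For large $K$, all three instances then have $1$-Lipschitz gradients, $|\theta^*|\le1$, and $\|\bg^*\|\le2$. On one of them, $\E F(\hat\theta)-F^*\ge\varepsilon/128=\Omega(1/\sqrt K)$. This matches Theorem~\ref{th:rates}(b), whose constants are uniform over that class.
\end{remark}

\section{Conclusions}\label{se:concl}

Persistent information-sharing noise does not force a separation of time scales in gradient tracking on directed graphs, and it does not require a fixed topology. We have proved almost sure convergence of the iterates for the algorithm of Wang and Ba\c{s}ar under sharp stepsize conditions, and for a restarted algorithm on time-varying unbalanced graphs. Both attain the best orders in the number of rounds that are possible for linear algorithms with bounded average power.

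Some limitations remain. The rates require parameters tuned to the problem and network constants, and the convex rate concerns averaged iterates with a known horizon. We have not optimized the dependence on the network. The graph sequence may not react to the noise, and the lower bound does not cover nonlinear schemes such as error-correcting codes.

\end{document}
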